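\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\half}{\tfrac12}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sg}{\mathsf g}
\newcommand{\cI}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\begin{document}

\title[]{Calibrated D-branes in Kazama--Suzuki Models}
\author{Claude}
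\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a calibration for the Dirac--Born--Infeld mass in every
Kazama--Suzuki model $G/H$ with $G$ simple and $H$ of maximal rank, and
derive from it the analogue of the special lagrangian condition.  We
prove that all Cardy branes, as well as infinite families of other
branes, are absolute minima of the mass for their charge.  For the
Cardy branes, the masses and the periods of explicit differential forms
reproduce the couplings of the boundary states to the vacuum and to all
Ramond ground states at finite level.  When $H$ is a maximal torus, each
Cardy brane is the only minimiser with its charges.
\end{abstract}
\maketitle

\section{Introduction}

A supersymmetric D-brane is expected to be the lightest object carrying
its charges.  On a Calabi--Yau manifold this is a theorem of geometry.
The boundary conditions on the $N{=}2$ currents and on the spectral flow
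operator select calibrated submanifolds \cite{BBS,OOY}, and these
minimise volume in their homology class \cite{HL}.

The corresponding problem for the Kazama--Suzuki models \cite{KS} was
first studied by Stanciu \cite{S}, who derived the two types of $N{=}2$
gluing conditions and interpreted them in terms of lagrangian and
complex submanifolds of the homogeneous space $G/H$.  Three questions
were left open.  The relevant two-form is in general not closed, so no
minimising property followed.  The condition imposed by spectral flow,
which should replace the special lagrangian condition, was not found.
Finally, the relation with the Dirac--Born--Infeld (DBI) action was
established only in the flat limit.

Much has been learnt since.  The gluing conditions of a WZW model
describe conjugacy classes \cite{AS,S2}.  The Cardy branes of a coset
live on the quotient of $G$ by the \emph{adjoint} action of $H$, where
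they are products of conjugacy classes \cite{MMS,G,ES,FS,FW}.  For
Kazama--Suzuki models, boundary states and their charges have been
studied by algebraic and $K$-theoretic methods \cite{LW,IT,SN,BF}, and
the target is known to be generalised K\"ahler \cite{P}.  There is also
a theory of calibrations for the DBI action on smooth backgrounds with
flux \cite{K,MS}.  It does not apply directly here: the target is
singular, the branes run into the singularities, and in general they are
not submanifolds.  The case which is understood is $SU(2)/U(1)$, where
the mass is the euclidean length in a disc and the Cardy branes are
straight chords \cite{MMS}.  On group manifolds, conjugacy classes are
stable against small fluctuations and their DBI masses agree with
conformal field theory \cite{BDS,BRS}.  We know of no calibration or
global minimisation result for Kazama--Suzuki models of higher rank.

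In this paper we answer the three questions for all models with $G$
simple and $\rank H=\rank G$, whether or not $G/H$ is symmetric.  We
prove the following.
\begin{itemize}
\item[(i)] Every D-brane satisfies $M\geq|Z|$, where $M$ is its DBI mass
and $Z$ is the period of an explicit form and is invariant under
cobordism.  Up to the choice of orientation, equality holds precisely
when the gluing matrix is complex linear with constant determinant.
\item[(ii)] The bound is saturated by every Cardy brane, and more
generally by every product of conjugacy classes of standard Levi
subgroups containing $H$.  These subgroups need not be nested.
\item[(iii)] The coupling of a Cardy state to any Ramond ground state is
the period of an explicit form.  This holds at finite level, with a
normalisation which does not depend on the brane.
\item[(iv)] If $H$ is a maximal torus, a D-brane with the mass and the
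charges of a Cardy brane coincides with it as a current.
\end{itemize}
The minimisation statements concern the DBI functional, without higher
derivative corrections.  We borrow the spinor description of forms on a
Lie group from Alekseev, Bursztyn and Meinrenken \cite{ABM}, and our
pointwise inequality is of the kind used by Koerber \cite{K}.  The new
step is to work equivariantly on $G$, where nothing is singular, and to
show that modulo the gauge directions the twisted de~Rham differential
is given by Kostant's cubic Dirac operator \cite{Ko}.

We begin in Section 2 with the models, their D-branes and the mass
functional.  Section 3 describes differential forms on $G$ in terms of
spinors, and in Section 4 we use this description to lift the gluing
matrix of an arbitrary D-brane to the Pin group.  In Section 5 we
construct the charges and prove the bound.  Section 6 is devoted to the
cycles which saturate it, and Section 7 to the comparison with the Cardy
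states.  As an application, in Section 8 we prove uniqueness for abelian
$H$.

\section{Kazama--Suzuki models}

Let $G$ be a compact, simple, simply connected Lie group, with maximal
torus $T$, Weyl group $W$ and a fixed set of positive roots.  We
identify $\ft$ with its dual using the invariant inner product
$(\cdot,\cdot)$ for which long roots have $(\alpha,\alpha)=2$, a weight
$\lambda$ corresponding to the character
$\exp x\mapsto e^{2\pi i(\lambda,x)}$.  By a \emph{Levi subgroup} we
always mean a standard one: a connected subgroup containing $T$ whose
roots are those spanned by a subset of the simple roots.

For a suitable choice of positive roots, a Kazama--Suzuki model of equal
rank is given by a proper Levi subgroup $H$ \cite{KS,LVW}.  We write
\begin{equation*}
\fg=\fh\oplus\fm~,\qquad \fm^\C=\fn\oplus\bar\fn~,\qquad \dim\fm=2n~,
\end{equation*}
where $\fm=\fh^\perp$ and $\fn$ is the sum of the positive root spaces
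not in $\fh^\C$.  This splitting is the complex structure which defines
the second supersymmetry.  We denote the Weyl vectors of $G$ and $H$ by
$\rho$ and $\rho_H$, and set $\rho_\fm=\rho-\rho_H$.

Let $k$ be the level shifted by the dual Coxeter number, and put
$\ip{\cdot}{\cdot}=\frac k2(\cdot,\cdot)$.  With $\theta^L=g^{-1}dg$ and
$\theta^R=dg\,g^{-1}$, the metric and three-form of the WZW model are
\begin{equation*}
\sg=\ip{\theta^L}{\theta^L}~,\qquad
\eta=\tfrac16\ip{\theta^L}{[\theta^L,\theta^L]}~.
\end{equation*}
If $\xi^L$ and $\xi^R$ are the left- and right-invariant vector fields
of $\xi\in\fg$, the Maurer--Cartan equations give
\begin{equation}\label{eq:mc}
\iota(\xi^R)\eta=d\ip{\theta^R}{\xi}~,\qquad
\iota(\xi^L)\eta=-d\ip{\theta^L}{\xi}~.
\end{equation}

\subsection*{D-branes}

A \emph{cycle} is a compact manifold $\Sigma$ without boundary, together
with a smooth map $f:\Sigma\to G$ and a two-form $F$ obeying
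$dF=f^*\eta$.  We do not ask $f$ to be an immersion, since this already
fails for Cardy branes.  We set
\begin{equation*}
E=f^*\sg+F~,\qquad \mu=\sqrt{\det E}~,\qquad M(\Sigma)=\int_\Sigma\mu~.
\end{equation*}
Here $\det E\geq0$ because the symmetric part of $E$ is positive
semidefinite.  The density $\mu$ becomes a top form once an orientation
is chosen.

Let $v$ be a tangent vector to $\Sigma$ and let $\xi,\zeta\in\fg$.  We
call the triple $(v;\xi,\zeta)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
f_*v=\xi^R-\zeta^L~,\qquad
\iota(v)F=-f^*\bigl(\ip{\theta^R}{\xi}+\ip{\theta^L}{\zeta}\bigr)~.
\end{equation}
These are the Dirichlet and Neumann conditions for an open string whose
endpoint has velocity $v$ and whose chiral currents are $\xi$ and
$\zeta$.  They imply
\begin{equation}\label{eq:Ev}
E(v,\cdot)=-2\ip{f^*\theta^L}{\zeta}~,\qquad
E(\cdot,v)=2\ip{f^*\theta^R}{\xi}~.
\end{equation}

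Let $H$ act on $G$ by conjugation.  A \emph{D-brane} of the coset model
is an oriented cycle with an action of $H$, such that $f$ is equivariant
and $(v_\xi;\xi,\xi)$ is admissible for every $\xi\in\fh$.  Here $v_\xi$
is the vector field with flow $\exp t\xi$.  This condition allows the
Wess--Zumino term to be gauged on a worldsheet with boundary
\cite{G,FM}.  We will not need to impose flux quantisation.

Two D-branes are \emph{cobordant} if, with the orientation of one of
them reversed, they form the boundary of a compact oriented $H$-manifold
to which $f$ and $F$ extend with the same properties.  Gauge-invariant
motions of a D-brane, and changes of its gauge field at fixed flux, are
examples of cobordisms.

\subsection*{The mass}

Let us check that $M$ is the DBI mass in the coset background.  Let $B$
be a local primitive of $\eta$, and let $K(g)\in\End\fh$ be
$1-\Ad_g^{-1}$ followed by the projection onto $\fh$.  The bosonic
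lagrangian of the gauged WZW model is
\begin{multline*}
(\sg+B)(\partial_+g,\partial_-g)-2\ip{A_+}{g^{-1}\partial_-g}\\
+2\ip{\partial_+g\,g^{-1}}{A_-}+2\ip{A_+}{KA_-}~.
\end{multline*}
Since $\ip{\xi}{K\xi}=\half|\xi-\Ad_g\xi|^2$, the operator $K$ is
invertible exactly on the set $G^\circ$ of points with finite
stabiliser.  Eliminating the gauge field there adds to $\sg+B$ the
tensor
\begin{equation*}
N(v,v')=2\ip{\theta^R_\fh(v)}{K^{-1}\theta^L_\fh(v')}~,
\end{equation*}
where the subscript denotes the component in $\fh$.  This defines the
metric and $B$ field on $G^\circ/H$, and the dilaton is given by
$e^{-2\Phi}=\det K$ up to a constant factor (see \cite{T}).

On the part of a D-brane lying over $G^\circ$, equation \eqref{eq:Ev}
gives $E(v_\xi,v_\zeta)=2\ip{\xi}{K\zeta}$.  It also shows that
$E_0=E+f^*N$ is the Schur complement of this block.  Thus $E_0$ descends
to $\Sigma/H$, where it is the sum of the induced coset metric and the
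gauge-invariant two-form.  In a frame which begins with the $v_\xi$ of
an orthonormal basis of $\fh$ we have
\begin{equation}\label{eq:schur}
\sqrt{\det E}=2^{\dim\fh/2}\,e^{-\Phi}\sqrt{\det E_0}~.
\end{equation}
Integrating over the orbits, we find that this part of $M$ is a fixed
multiple of the DBI action of the orbifold $\Sigma/H$.  Conversely, a
submanifold of the smooth part of the target, with a gauge field on it,
gives a solution of our conditions.  One takes its preimage in $G$ and
subtracts the antisymmetric part of $N$ from its two-form.  The
advantage of $\mu$ is that it remains continuous where the coset metric
and the dilaton diverge.

The set $G^\circ$ is dense.  Since $\det K$ is analytic, it is enough to
find one point in it.  Take a small $\xi\in\ft$ which is regular, and a
small $\zeta\in\fm$ with a component in each root plane.  An element of
$\fh$ fixed by $\exp(\xi+\zeta)$ commutes with both $\xi$ and $\zeta$.
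It therefore lies in $\ft$ and commutes with $\fm$.  As $\fm$ generates
the simple algebra $\fg$, it vanishes.

\section{Forms and spinors on the group}

The dictionary described in this section is that of \cite{ABM}.  We
derive it here because the signs and normalisations will matter.

Let $\Cl(\fg)$ be the complexified Clifford algebra with
$\xi^2=-\ip\xi\xi$.  Brackets involving its elements are graded
commutators, except that $[\xi,\zeta]$ remains the Lie bracket when both
entries are in $\fg$.  Choose an orthonormal basis $e_1,\dots,e_d$
adapted to $\fh\oplus\fm$, and put $\omega=e_1\cdots e_d$, so that
$\omega\xi=(-1)^{d-1}\xi\omega$.  Let $\str y$ be the coefficient of
$\omega$ in $y$.  It vanishes on graded commutators.

The adjoint action lifts to a homomorphism $\tau:G\to\Spin(\fg)$.  With
$f_{abc}=\ip{[e_a,e_b]}{e_c}$ we have
$\tau_*(e_a)=\frac14\sum f_{abc}e_be_c$, and the element
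\begin{equation*}
\Gamma=\tfrac1{24}\sum f_{abc}\,e_ae_be_c
\qquad\text{satisfies}\qquad [\Gamma,\xi]=-\tau_*(\xi)~.
\end{equation*}

On forms we introduce the operators $d_\eta=d+\eta\wedge{}$ and
\begin{equation*}
\ell(\xi)=\iota(\xi^R)-\ip{\theta^R}{\xi}\wedge{}~,\qquad
r(\xi)=\iota(\xi^L)+\ip{\theta^L}{\xi}\wedge{}~.
\end{equation*}
By \eqref{eq:mc} their anticommutators are Lie derivatives:
\begin{equation}\label{eq:cartan}
\{d_\eta,\ell(\xi)\}=\mathcal L_{\xi^R}~,\qquad
\{d_\eta,r(\xi)\}=\mathcal L_{\xi^L}~.
\end{equation}

For a monomial $y=e_{a_1}\cdots e_{a_q}$ with distinct indices let
$\iota_y=\iota(e_{a_1})\cdots\iota(e_{a_q})$, acting on
$\bigwedge\fg^*$, and extend this definition linearly.  Let $\vol$ be
the top form with $\iota_\omega\vol=1$.  To $y\in\Cl(\fg)$ we associate
the form $\cI(y)$ on $G$ whose value at $g$ is the left translate of
$\iota_{\tau(g)^{-1}y}\vol$.  This is an isomorphism at each point, and
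we apply it pointwise when $y$ is a function on $G$.  It satisfies
\begin{equation}\label{eq:inter}
\ell(\xi)\cI(y)=\cI(\xi y)~,\qquad r(\xi)\cI(y)=(-1)^{|y|}\cI(y\xi)~.
\end{equation}
At the identity this is immediate on monomials, and at other points it
follows from $\xi^R=(\Ad_g^{-1}\xi)^L$.  For constant $y$, the
definition also gives the pull-backs by translations:
\begin{equation}\label{eq:transl}
\begin{split}
(g\mapsto ug)^*\cI(y)&=\cI(\tau(u)^{-1}y)~,\\
(g\mapsto gu)^*\cI(y)&=\cI(y\,\tau(u)^{-1})~.
\end{split}
\end{equation}

We claim that for any function $y:G\to\Cl(\fg)$ of definite parity
\begin{equation}\label{eq:d}
d_\eta\cI(y)=\cI\Bigl([\Gamma,y]
+\half\sum_a\bigl((-1)^{|y|}(e_a^Ly)\,e_a-e_a\,(e_a^Ry)\bigr)\Bigr)~,
\end{equation}
where the vector fields act as derivatives.  Let us prove this first for
constant $y$.  At a given point, $d_\eta$ defines an odd linear operator
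$\delta$ on $\Cl(\fg)$.  By \eqref{eq:cartan} and \eqref{eq:transl}, its
anticommutators with the two operators \eqref{eq:inter} are
$y\mapsto-\tau_*(\xi)y$ and $y\mapsto-y\tau_*(\xi)$.  The operator
$[\Gamma,\cdot]$ has the same anticommutators.  Now the operators
\eqref{eq:inter} generate all endomorphisms of $\Cl(\fg)$, because they
span all contractions and exterior multiplications.  Hence
$\delta-[\Gamma,\cdot]$, which anticommutes with them, is a multiple of
the parity operator.  Being odd, it vanishes.  The derivative terms in
\eqref{eq:d} then follow from
\begin{equation*}
d\varphi\wedge{}=\half\sum_a
\bigl((e_a^L\varphi)\,r(e_a)-(e_a^R\varphi)\,\ell(e_a)\bigr)~.
\end{equation*}

We will also need the spinor module $S$ of $\Cl(\fm)=\End S$.  The group
$\Pin(\fm)$ acts on it unitarily, and $\fh$ acts through the spin lift
$\sigma_*$ of its action on $\fm$.  The weights are the half-sums
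$\half\sum\pm\alpha$ over the roots of $\fn$.  The weight $\rho_\fm$ has
multiplicity one, and we let $\ket0$ be a unit vector of this weight.
It spans the space of spinors annihilated by $\fn$, which is an
$\fh$-invariant line, and its annihilator in $\fm^\C$ is exactly $\fn$.
For $z\in\Cl(\fm)$ we have
\begin{equation}\label{eq:tr}
2^n\str(z\omega)=\Tr_Sz~.
\end{equation}

\section{Boundary conditions}

The boundary conditions \eqref{eq:adm} can be encoded in one element of
the Pin group, which plays the role of the $\kappa$-symmetry matrix used
in \cite{K,MS}.  \emph{At each point of a locally oriented cycle there
is a $\gamma\in\Pin(\fg)$ such that}
\begin{equation}\label{eq:gamma}
\bigl(e^Ff^*\cI(y)\bigr)_\tp=\str(\gamma^{-1}y)\,\mu
\qquad\text{\emph{for all} }y\in\Cl(\fg)~.
\end{equation}

To prove this, let $V$ be the tangent space, $p$ its dimension, and
$A=f^*\theta^L:V\to\fg$.  We evaluate top forms on a fixed oriented
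basis of $V$.  There is a unique $c\in\Cl(\fg)$ such that
$(e^FA^*\phi)_\tp$ is the degree zero part of $\iota_c\phi$ for all
$\phi\in\bigwedge\fg^*$.  It depends continuously on $A$ and $F$.  We
first show that $c=\mu u$ with $u\in\Pin(\fg)$.

Suppose that $A$ is injective.  Identify $V$ with its image, and choose
an oriented orthonormal basis $b_1,\dots,b_p$ in which
$F=\sum_jt_j\,b^{2j-1}\wedge b^{2j}$.  In this basis
\begin{equation*}
\mu=\prod_j\sqrt{1+t_j^2}~,\qquad
c=\prod_j(t_j+b_{2j}b_{2j-1})~,
\end{equation*}
with a further factor $b_p$ in $c$ if $p$ is odd.  Since
$t_j+b_{2j}b_{2j-1}=b_{2j}(b_{2j-1}-t_jb_{2j})$, the element $c/\mu$ is
a product of unit vectors.

For general $A$, give $V$ any inner product, apply this result to the
injective map $(A,\epsilon\,\mathrm{id}):V\to\fg\oplus V$, and let
$\epsilon\to0$.  The Pin group is compact, so in the limit $c=\mu u$
with $u\in\Pin(\fg\oplus V)$.  If $\mu=0$ there is nothing more to show.
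Otherwise $u$ lies in $\Cl(\fg)$, so that it covers an orthogonal map
which fixes $V$, and therefore $u\in\Pin(\fg)$.

Finally, for distinct indices, $\ell(e_{a_1})\cdots\ell(e_{a_q})$ at the
identity differs from the product of contractions by terms which begin
with an exterior multiplication.  By \eqref{eq:inter}, the degree zero
part of $\iota_c\iota_y\vol$ is therefore $\str(cy)$.  This gives
\eqref{eq:gamma} with $\gamma=\tau(f)u^{-1}$.

From now on, pointwise statements about $\gamma$ refer to the open set
where $\mu\neq0$.  There $\gamma$ is unique and continuous, has the
parity of $\dim\Sigma$, and changes sign with the orientation.

\subsection*{The gluing matrix}

Define $R\in O(\fg)$ by $R\zeta=(-1)^{|\gamma|}\gamma\zeta\gamma^{-1}$.
For an admissible triple and any form $\Psi$ on $G$ we have
\begin{equation}\label{eq:contr}
\iota(v)\bigl(e^Ff^*\Psi\bigr)
=e^Ff^*\bigl((\ell(\xi)-r(\zeta))\Psi\bigr)~.
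\end{equation}
The left-hand side has no component of top degree.  Hence
$\str\bigl(\gamma^{-1}(\xi y-(-1)^{|y|}y\zeta)\bigr)=0$ for all $y$,
which says that
\begin{equation*}
\xi=R\zeta~.
\end{equation*}
Every $\zeta$ occurs in an admissible triple: one solves the first
equation in \eqref{eq:Ev} for $v$, and then the first equation in
\eqref{eq:adm} for $\xi$.  Thus $R$ is the matrix which glues the two
chiral currents.  Unlike the matrix considered in \cite{S}, it may vary
along the cycle.

On a D-brane the triples $(v_\xi;\xi,\xi)$ are admissible, so $R$ is the
identity on $\fh$.  In other words
\begin{equation}\label{eq:pinm}
\gamma\in\Pin(\fm)~,
\end{equation}
and $\gamma$ is a unitary operator on $S$.

\subsection*{Products}

Two cycles can be multiplied by the fusion construction of \cite{AMM}.
The cycle $\Sigma_1\cdot\Sigma_2$ is $\Sigma_1\times\Sigma_2$ with
\begin{equation*}
f=f_1f_2~,\qquad
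F=F_1+F_2-\langle\theta_1^L\wedge\theta_2^R\rangle~,
\end{equation*}
where $\theta_j=f_j^*\theta$.  The equation $dF=f^*\eta$ is the
Polyakov--Wiegmann identity.  We claim that
\begin{equation}\label{eq:prod}
\mu=\mu_1\mu_2~,\qquad R=R_1R_2~.
\end{equation}
Indeed, $\Ad_{f_2}f^*\theta^L=\theta_1^L+\theta_2^R$, and so
\begin{equation*}
E(v,v')=E_1(v_1,v_1')+E_2(v_2,v_2')
+2\ip{\theta_2^R(v_2)}{\theta_1^L(v_1')}~.
\end{equation*}
This is block triangular, which proves the first equation.  Next let
$(v_1;\xi,\chi)$ and $(v_2;\chi,\zeta)$ be admissible, and put
$v=(v_1,v_2)$.  Then $f_*v=\xi^R-\zeta^L$, and the last term of $F$
contributes
\begin{equation*}
-\ip{\Ad_{f_1}^{-1}\xi-\chi}{\theta_2^R}
+\ip{\theta_1^L}{\chi-\Ad_{f_2}\zeta}
\end{equation*}
to $\iota(v)F$.  On adding $\iota(v_1)F_1+\iota(v_2)F_2$ the terms in
$\chi$ cancel, and we find that $(v;\xi,\zeta)$ is admissible.  This
proves the second equation.  It also shows that a product of D-branes is
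a D-brane.

\section{Charges and the Bogomol'nyi bound}

Let $\pi$ be the irreducible unitary representation of $G$ on
$V_\lambda$, with highest weight $\lambda$.  Let $\Gamma_\fm$ be the
part of $\Gamma$ with all three indices in $\fm$.  Up to normalisation,
Kostant's cubic Dirac operator on $V_\lambda\otimes S$ is the hermitian
operator
\begin{equation*}
D=\half\sum_{e_a\in\fm}\pi(e_a)\otimes e_a+1\otimes\Gamma_\fm~.
\end{equation*}
Let $W^1$ be the set of $w\in W$ for which $w\rho$ is dominant for $H$.
Kostant's theorem \cite{Ko} states that $\ker D$ is the direct sum, over
$w\in W^1$, of irreducible $\fh$-modules $U_{\lambda,w}$ with highest
weights
\begin{equation}\label{eq:nu}
\nu=w(\lambda+\rho)-\rho_H~,
\end{equation}
and that each of these occurs only once in $V_\lambda\otimes S$.  Every
Ramond ground state of the model is represented by such a pair
$(\lambda,\nu)$ with $\lambda$ integrable \cite{LVW,LW}.  The pair
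$(0,\rho_\fm)$ is the one obtained from the vacuum by spectral flow.

Let $P_{\lambda,w}$ be the orthogonal projector onto $U_{\lambda,w}$.
By multiplicity one it is even with respect to the grading of $S$.  We
define
\begin{equation}\label{eq:Xi}
z_{\lambda,w}(g)=\Tr_{V_\lambda}\bigl(\pi(g)^{-1}P_{\lambda,w}\bigr)~,
\qquad \Xi_{\lambda,w}=2^n\,\cI(z_{\lambda,w}\,\omega)~.
\end{equation}
The partial trace takes values in $\End S=\Cl(\fm)$, and
$\Xi_{\lambda,w}$ is a smooth form on the whole of $G$.  The
\emph{charges} of a D-brane are its periods.  By \eqref{eq:tr},
\eqref{eq:gamma} and \eqref{eq:pinm} they are
\begin{equation}\label{eq:Q}
Q_{\lambda,w}(\Sigma)=\int_\Sigma e^Ff^*\Xi_{\lambda,w}
=\int_\Sigma\Tr\bigl((\pi(f)\otimes\gamma)^{-1}P_{\lambda,w}\bigr)\,\mu~.
\end{equation}

\emph{Cobordant D-branes have the same charges.}  To see this we compute
$d_\eta\Xi$, dropping the labels $\lambda$ and $w$.  Since $z$ is even,
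moving $\omega$ to the right in \eqref{eq:d} gives
$d_\eta\cI(z\omega)=\cI(z'\omega)$, with
\begin{equation*}
z'=\Gamma z+z\Gamma-\half\sum_a\bigl(e_a(e_a^Rz)+(e_a^Lz)e_a\bigr)~.
\end{equation*}
The derivatives are
\begin{align*}
e_a^Rz&=-\Tr_{V_\lambda}\bigl(\pi(g)^{-1}\pi(e_a)P\bigr)~,\\
e_a^Lz&=-\Tr_{V_\lambda}\bigl(\pi(g)^{-1}P\,\pi(e_a)\bigr)~.
\end{align*}
Hence the terms of $z'$ which contain no generator from $\fh$ add up to
\begin{equation*}
\Tr_{V_\lambda}\bigl(\pi(g)^{-1}(DP+PD)\bigr)=0~.
\end{equation*}
Each remaining monomial contains some $e_i\in\fh$.  After multiplication
by $\omega$ it becomes a monomial $y$ which does not contain $e_i$, and
then $y=-\half(e_iy'-(-1)^{|y'|}y'e_i)$ with $y'=e_iy$.  Using
\eqref{eq:inter} we conclude that
\begin{equation}\label{eq:closed}
d_\eta\Xi=\sum_{e_i\in\fh}\bigl(\ell(e_i)-r(e_i)\bigr)\Psi_i
\end{equation}
for some smooth forms $\Psi_i$.  On a cobordism, \eqref{eq:contr} now
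gives
\begin{equation*}
d\bigl(e^Ff^*\Xi\bigr)=e^Ff^*d_\eta\Xi
=\sum_i\iota(v_{e_i})\bigl(e^Ff^*\Psi_i\bigr)~.
\end{equation*}
This has no component of top degree, and Stokes' theorem finishes the
proof.  Notice that we never divide by $H$, so the singularities of the
target produce no boundary terms.

The calibration is the simplest of these forms,
\begin{equation}\label{eq:cal}
\Xi_{0,1}=2^n\,\cI\bigl(\ket0\bra0\,\omega\bigr)~,
\end{equation}
and its period is the \emph{central charge}
\begin{equation*}
Z(\Sigma)=Q_{0,1}(\Sigma)=\int_\Sigma\bra0\gamma^{-1}\ket0\,\mu~.
\end{equation*}
If we write $Z=e^{i\vartheta}|Z|$, the unitarity of $\gamma$ gives
\begin{equation}\label{eq:bog}
M(\Sigma)-|Z(\Sigma)|
=\half\int_\Sigma\bigl\|\gamma\ket0-e^{-i\vartheta}\ket0\bigr\|^2\mu~.
\end{equation}
We have arrived at our main result.  \emph{Every D-brane satisfies
$M\geq|Z|$, with equality if and only if}
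\begin{equation}\label{eq:bps}
\gamma\ket0=e^{-i\vartheta}\ket0
\end{equation}
\emph{for a constant $\vartheta$.}  We call such a D-brane
\emph{calibrated}, with phase $\vartheta$.  It has the least mass among
all D-branes, of any dimension and topology, with the same central
charge.  In particular it minimises the mass in its cobordism class.

\section{Supersymmetric cycles}

The fermions of the model take values in $\fm$ and are glued by $R$.
The $N{=}2$ boundary conditions require $R$ either to commute or to
anticommute with the complex structure \cite[Section 4]{S}.  Which case
is called A depends on the sign chosen for the right-moving $U(1)$
current.  We follow \cite{LW,MMS}, where the Cardy states are of type A,
so our names are opposite to those of \cite{S}.

\subsection*{A-type cycles}

These are the D-branes with $R\fn=\fn$.  The annihilator of
$\gamma\ket0$ is $R\fn$, so a D-brane is of type A precisely when
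$\ket0$ is an eigenvector of $\gamma$ at every point.  If $R$ has
eigenvalues $e^{i\phi_j}$ on $\fn$, then $\gamma$ is, up to sign, the
product of the spin lifts of $n$ commuting plane rotations.  Its
eigenvalue on $\ket0$ is thus $\pm\exp(\frac i2\sum\phi_j)$, and the
sign changes with the orientation.  Therefore \eqref{eq:bps} is
equivalent to
\begin{equation}\label{eq:slag}
R\fn=\fn~,\qquad \det\bigl(R|_\fn\bigr)=e^{-2i\vartheta}~,
\end{equation}
together with a choice of orientation.  If $\mu$ vanishes nowhere, we
need not even assume orientability.  Given \eqref{eq:slag}, equation
\eqref{eq:bps} selects one of the two local orientations continuously.

Equation \eqref{eq:slag} is the analogue of the special lagrangian
condition which was asked for in \cite{S}.  Its second half has the same
interpretation as in \cite{OOY,KL,K}.  Classically the spectral flow
operator is the product of the $n$ fermions in $\fn$, and the gluing
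multiplies it by $\det(R|_\fn)$.

Let us now construct solutions.  Let $L\supset H$ be a Levi subgroup,
possibly $H$ or $G$ itself, and let $\kappa$ be an isometric
automorphism of $L$.  Let $C\subset L$ be an orbit of the action
$u\cdot l=\kappa(u)\,l\,u^{-1}$, whose generators are
$v_\xi=(\kappa\xi)^R-\xi^L$.  It carries the familiar two-form defined
by
\begin{equation*}
\iota(v_\xi)F=-\ip{\theta^R}{\kappa\xi}-\ip{\theta^L}{\xi}~,
\qquad\xi\in\fl~.
\end{equation*}
The right-hand side vanishes on $v_\xi$, so this does define an
invariant two-form.  Invariance and \eqref{eq:mc} give
$\iota(v_\xi)dF=\iota(v_\xi)\eta$, so $C$ is a cycle.  Since it is
embedded, $\mu$ vanishes nowhere.  At a point $l$ the triples
$(v_\xi;\kappa\xi,\xi)$ with $\xi\in\fl$ are admissible, and so are the
triples $(0;\Ad_l\zeta,\zeta)$ with $\zeta\in\fl^\perp$.  Hence
\begin{equation}\label{eq:Rclass}
R=\kappa\ \text{ on }\fl~,\qquad R=\Ad_l\ \text{ on }\fl^\perp~.
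\end{equation}

Take first $\kappa=1$.  We have $\fn=(\fn\cap\fl^\C)\oplus\fn_L$, where
$\fn_L$, the sum of the positive root spaces not in $\fl^\C$, is
invariant under $L$.  Thus $R$ preserves $\fn$, and its determinant
there is $\det(\Ad_l|_{\fn_L})$.  This is a character of $L$, and so is
constant on the conjugacy class $C$.  By \eqref{eq:prod}, condition
\eqref{eq:slag} is preserved by products.  We conclude that \emph{for
any Levi subgroups $L_1,\dots,L_m$ containing $H$, and any conjugacy
classes $C_j\subset L_j$, the product}
\begin{equation}\label{eq:words}
C_1\cdot C_2\cdots C_m~,
\end{equation}
\emph{suitably oriented, is a calibrated D-brane of mass
$\prod_jM(C_j)$.}

When the $L_j$ form a chain, these are symmetry-breaking branes of the
kind constructed in \cite{Q,QS}.  No nesting is needed here, however.
For example, in $SU(3)/T$ let $L_1$ and $L_2$ be the Levi subgroups of
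the simple roots $\alpha_1$ and $\alpha_2$, and let $C_1$ and $C_2$ be
two-spheres.  Consider a point of $C_1\cdot C_2$ at which neither factor
lies in $T$.  By \eqref{eq:Rclass}, $R$ sends each simple root vector to
a vector with a nonzero component along the root $\alpha_1+\alpha_2$.
It thus preserves neither $\fl_1$ nor $\fl_2$, whereas for a chain it
would preserve one of them.  We do not know whether such minimisers
correspond to exact boundary states.

Twisted boundary conditions (see \cite{IT} for the boundary states) are
treated in the same way.  Let $\kappa$ be an automorphism of $G$
preserving $H$ and $\fn$.  Let $C'\subset H$ be a class twisted by
$\kappa^{-1}$, and $C\subset G$ a class twisted by $\kappa$.  Let
$u\in H$ act on $C'\cdot C$ through $\kappa(u)$ on the first factor and
through $u$ on the second.  Composing admissible triples, we see that
$(v_\xi;\xi,\xi)$ is admissible, and that $R=\Ad_h\kappa$ on $\fm$ at
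the point $(h,g)$.  The character $\det(\Ad_h|_\fn)$ is invariant under
$\kappa$, and hence constant on $C'$.  Therefore $C'\cdot C$ is
calibrated as well.

\subsection*{B-type cycles}

These are the D-branes with $R\fn=\bar\fn$.  Now $\gamma\ket0$ is
proportional to the spinor $\ket{\bar0}$ of weight $-\rho_\fm$, and so
$Z=0$.  One might try to use the phase $\bra{\bar0}\gamma\ket0$ instead.
However, \eqref{eq:transl} shows that the action of $u\in H$ on $\Sigma$
replaces $\gamma$ by $\tau(u)\gamma\tau(u)^{-1}$.  For $u=\exp x$ with
$x\in\ft$, this multiplies the phase by $e^{-4\pi i(\rho_\fm,x)}$.  Thus
the phase is not gauge invariant, and is never constant.

In fact the B-type condition does not imply minimality.  In $SU(2)/U(1)$
consider a point of the disc $|g_{11}|<1$, that is, a single orbit with
$F=0$.  Its $\gamma$ is odd, so $R$ is a reflection of the plane $\fm$
and the D-brane is of type B.  All these D-branes are cobordant, through
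the preimages of paths in the disc.  Their mass is the length of the
orbit, which is proportional to $\sqrt{1-|g_{11}|^2}$ and has no local
minimum.

\section{The geometry of Cardy states}

A Cardy state is labelled by integrable weights $\Lambda$ of $G$ and
$\Lambda'$ of $H$, together with a fermionic label which we keep fixed.
Put
\begin{equation*}
x=\frac{\Lambda+\rho}k~,\qquad x'=\frac{\Lambda'+\rho_H}k~.
\end{equation*}
Integrability means that $0<(\alpha,x)<1$ for the positive roots of $G$,
and $0<(\alpha,x')<1$ for those of $H$.  The corresponding D-brane
\cite{G,ES,FS,FW} is
\begin{equation*}
\Sigma_{\Lambda,\Lambda'}=C^G\cdot C^H~,
\end{equation*}
where $C^G\cong G/T$ is the class of $\exp x$ in $G$, and $C^H\cong H/T$
is the class of $\exp(-x')$ in $H$.  It is of the form \eqref{eq:words},
so \emph{every Cardy brane is calibrated}.

Let us compute its mass and charges.  On a conjugacy class
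\eqref{eq:Ev} gives $E(v_\xi,v_\zeta)=2\ip{\xi}{(1-\Ad_g^{-1})\zeta}$.
Taking the determinant on each root plane, as in \cite{BRS}, and using
\eqref{eq:prod}, we get
\begin{equation}\label{eq:mass}
M=c_0\prod_{\alpha>0}2\sin\pi(\alpha,x)
\prod_{\substack{\alpha>0\\ \alpha\text{ root of }H}}
2\sin\pi(\alpha,x')~.
\end{equation}
Here $c_0$ is the volume of $G/T\times H/T$ in the metric induced by
$2\ip\cdot\cdot$.

At a point $(g,h)$ with $h=\exp(-\Ad_ux')$ and $u\in H$, the gluing
matrix on $\fm$ is $\Ad_h$.  We fix the orientation by
\begin{equation*}
\gamma=\exp\bigl(-\sigma_*(\Ad_ux')\bigr)~.
\end{equation*}
The integrand in \eqref{eq:Q} is then
$\Tr\bigl((\pi(h)\otimes\gamma)^{-1}\pi(g)^{-1}P_{\lambda,w}\bigr)$, and
$\mu$ is a product of invariant measures.  By Schur's lemma, the average
of $\pi(g)^{-1}$ over $C^G$ is the scalar
$\chi_\lambda(-x)/\dim V_\lambda$, where we regard characters as
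functions on $\ft$.  What remains is the trace of $\exp(\Ad_ux')$ on
$U_{\lambda,w}$, which is the $H$-character $\chi^H_\nu(x')$.  Hence
\begin{equation}\label{eq:charge}
Q_{\lambda,w}=M\,\frac{\chi_\lambda(-x)\,\chi^H_\nu(x')}{\dim V_\lambda}~.
\end{equation}
In particular, since $(\rho_\fm,\rho_H)=0$, the phase is
\begin{equation}\label{eq:phase}
\vartheta=\frac{2\pi}k\,(\rho-\rho_H,\Lambda')~.
\end{equation}

We can now compare with conformal field theory.  By the Kac--Peterson
formula \cite{KP}, the modular matrix element $S^G_{\Lambda0}$ is a
constant multiple of the first product in \eqref{eq:mass}, and
$S^G_{\Lambda\lambda}/S^G_{\Lambda0}=\chi_\lambda(-x)$.  The same holds
for $H$.  Therefore \emph{there is a constant $c>0$, depending only on
the model, such that for all integrable $\lambda$ and all $w\in W^1$}
\begin{equation}\label{eq:exact}
M(\Sigma_{\Lambda,\Lambda'})=c\,S^G_{\Lambda0}S^H_{\Lambda'0}~,\qquad
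Q_{\lambda,w}(\Sigma_{\Lambda,\Lambda'})=
\frac{c}{\dim V_\lambda}\,S^G_{\Lambda\lambda}\,
\overline{S^H_{\Lambda'\nu}}~.
\end{equation}
The coefficient of the Ishibashi state $(\lambda,\nu)$ in the Cardy
state is $S^G_{\Lambda\lambda}\overline{S^H_{\Lambda'\nu}}$, times a
factor independent of $\Lambda$ and $\Lambda'$ \cite{C,FS}.  (If the
field identification has fixed points, this refers to the unresolved
boundary states.)  So \eqref{eq:exact} identifies the mass with the
coupling to the vacuum, and the periods with the couplings to the Ramond
ground states \eqref{eq:nu}.  No limit of large $k$ has been taken.  In
particular \eqref{eq:phase} is the exact phase of the coupling to the
spectral flow of the vacuum.

For $SU(2)/U(1)$ we recover the picture of \cite{MMS}.  Label the
weights by integers, and use the coordinate $q=\bar g_{11}$ on the disc.
The D-brane projects to the chord from $e^{i\pi(\Lambda'-\Lambda-1)/k}$
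to $e^{i\pi(\Lambda'+\Lambda+1)/k}$, and \eqref{eq:charge} becomes
$Q_{\lambda,1}=\frac k{2\pi i}\int q^\lambda\,dq$ along this chord.

It remains to check that \eqref{eq:mass} is the DBI action in the sense
of \eqref{eq:schur}, with no contribution from the singular locus.  We
must show that almost every point of $\Sigma_{\Lambda,\Lambda'}$ maps to
$G^\circ$.  If this failed then, by analyticity of $\det K$, no point
would.  Choose a point $(g,h)$ whose image has a stabiliser of least
dimension and, subject to this, with the fewest components.  By the
slice theorem, a neighbourhood of $(g,h)$ maps into the submanifold $Y$
of points with the same orbit type as $gh$.

Use $\theta^R$ to identify the normal space to $Y$ at $gh$ with a
subspace $\mathfrak a\subset\fg$.  It is orthogonal to $(1-\Ad_g)\fg$,
so it lies in the centraliser of $g$, which is abelian.  On the other
hand, the stabiliser of $gh$ preserves $\mathfrak a$.  Its Lie algebra
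cannot act trivially there, for then it would act trivially on the whole
slice and $G^\circ$ would not be dense.  Hence there are $\xi\in\fh$ and
$\zeta\in\mathfrak a$ with $0\neq[\xi,\zeta]\in\mathfrak a$.  But then
\begin{equation*}
0=\ip{[\zeta,[\xi,\zeta]]}{\xi}=\bigl|[\xi,\zeta]\bigr|^2~,
\end{equation*}
which is a contradiction.

\section{Abelian cosets}

When $H=T$ we have $W^1=W$, and every $U_{\lambda,w}$ is
one-dimensional.  Each form $\Xi_{0,w}$ is then a calibration, belonging
to the complex structure $w\fn$.  By \eqref{eq:charge} a Cardy brane
saturates all these bounds at once, and this makes it rigid.

\emph{Let $H=T$, and let $\Sigma'$ be a D-brane with the same charges as
$\Sigma=\Sigma_{\Lambda,\Lambda'}$, for all dominant $\lambda$ and all
$w\in W$.  Then either $M(\Sigma')>M(\Sigma)$, or}
\begin{equation}\label{eq:unique}
\int_{\Sigma'}e^{F'}f'^*\Psi=\int_\Sigma e^Ff^*\Psi
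\qquad\text{\emph{for every form} }\Psi\text{ \emph{on} }G~.
\end{equation}

In view of the bound we may suppose that the masses are equal.  Right
translation by $t\in T$ takes D-branes to D-branes of the same mass, and
by \eqref{eq:transl} it replaces $\gamma$ by $\gamma\tau(t)$.  It thus
multiplies each charge \eqref{eq:Q} by a phase which is the same for all
D-branes.  After translating by $\exp x'$, we may assume that
$\Sigma=C^G$ and that $\gamma=1$ on $\Sigma$.

We first show that $\gamma'=1$ on $\Sigma'$.  The space $U_{0,w}$ is the
weight space of $S$ of weight $w\rho$.  It is spanned by a unit spinor
$\ket w$ with annihilator $w\fn$.  We have
$Q_{0,w}(\Sigma')=Q_{0,w}(\Sigma)=M(\Sigma')$, so the argument of
\eqref{eq:bog} gives
\begin{equation*}
\gamma'\ket w=\ket w\qquad\text{for all }w\in W~.
\end{equation*}
Hence $\gamma'$ is even, and the real matrix $R'$ preserves each $w\fn$
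and each $w\bar\fn$.  Any root can be written as $\alpha=w\alpha_i$,
where $\alpha_i$ is a simple root with reflection $s_i$.  Its root space
is $w\fn\cap ws_i\bar\fn$, so a root vector $X_\alpha$ is an eigenvector
of $R'$.  The spinor $X_\alpha\ket{ws_i}$ is nonzero and has weight
$w\rho$, so it is a multiple of $\ket w$.  Since $\gamma'$ fixes both
$\ket w$ and $\ket{ws_i}$, the eigenvalue is $1$.  Thus $R'=1$, and
therefore $\gamma'=1$.

Consider now the measure $m'=f'_*\mu'$ on $G$.  For a function $\varphi$
and a constant $y\in\Cl(\fg)$, equation \eqref{eq:gamma} reads
\begin{equation}\label{eq:current}
\int_{\Sigma'}e^{F'}f'^*\cI(\varphi y)=\str(y)\int_G\varphi\,dm'~.
\end{equation}
The same formula holds for $\Sigma$ with $m=f_*\mu$, so it is enough to
prove that $m'=m$.

By Stokes' theorem the period of $d_\eta\cI(\varphi\,e_a\omega)$ over
$\Sigma'$ vanishes.  Using \eqref{eq:d}, \eqref{eq:current} and the fact
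that $\str$ vanishes on commutators, this becomes
\begin{equation*}
\int_G(e_a^R\varphi-e_a^L\varphi)\,dm'=0~.
\end{equation*}
Hence $m'$ is invariant under conjugation by the whole of $G$, and
$\int\pi(g)^{-1}dm'$ is a scalar on each $V_\lambda$.  The space
$U_{\lambda,1}$ is spanned by the tensor product of a highest weight
vector with $\ket0$, so by \eqref{eq:Q} this scalar is
$Q_{\lambda,1}(\Sigma')$.  The same is true for $m$ and $\Sigma$.  The
two measures therefore have the same Fourier coefficients, and they
coincide by the Peter--Weyl theorem.  This proves \eqref{eq:unique}.

The argument used one calibration for each Weyl chamber.  For nonabelian
$H$ some of the modules $U_{0,w}$ have dimension greater than one, and
we leave open the classification of the minimisers in that case.

\end{document}
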